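# Expansion of a nonconvex gas around a corner: a short proof of global existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Sheng proved global existence of self-similar potential flows of a nonconvex gas that expands around a corner into vacuum. Their result consists of five theorems on the interaction of fans, shock–fan waves and fan–shock–fan waves. We obtain all five from one initial value problem for a semilinear system. In its coordinates, simple waves, centered waves and sonic shocks are all regular. One linear positivity lemma supplies the main estimates, and a winding number returns the solution to the physical plane. Several of the original hypotheses are not needed.

## 1. The theorem

### 1.1 The problem

We consider

$$\rho_t+\operatorname{div}(\rho\nabla\Phi)=0,\qquad \Phi_t+\tfrac12|\nabla\Phi|^2+h(\tau)=0,\qquad \tau=1/\rho,\quad h'=\tau p', \tag{1.1}$$

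in the sector $\chi<\arg x<\pi$, where $-\pi<\chi<0$. The slip condition holds on both walls, and the ray $\arg x=\chi$ is called the *ramp*. At $t=0$ the second quadrant contains gas with $\tau=\tau_0$ and $\Phi=u_0x_1$, $u_0>0$. The rest is vacuum.

The pressure $p(\tau)$ is smooth, with $p'<0$, $p'(0+)=-\infty$ and $p'(\infty)=0$. We assume $p''<0$ on an interval $(\tau_1^i,\tau_2^i)$ and $p''>0$ outside its closure. The sound speed is $c=\tau\sqrt{-p'}$.

The graph of $2h$ against $\tau^2$ has slope $p'$, so it is convex, then concave, then convex. Its double tangent touches it at $\tau_1^e<\tau_1^i$ and $\tau_2^e>\tau_2^i$. For $\tau_1^e\le\tau<\tau_2^i$, let $\psi=\psi(\tau)\in(\tau_2^i,\tau_2^e]$ be the contact point of the tangent drawn from the point $\tau$ to the right convex branch:

$$2h(\psi)-2h(\tau)=p'(\psi)(\psi^2-\tau^2). \tag{1.2}$$

A *post-sonic shock* takes $\tau$ to $\psi(\tau)$ and preserves the tangential velocity. It changes the normal velocity, relative to the front, from $N(\tau)=\tau\sqrt{-p'(\psi)}$ to $c(\psi)$. By (1.2) it satisfies the Rankine–Hugoniot conditions. Its chord lies below the graph, which is the Oleinik–Liu entropy condition. All our shocks are of this kind.

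### 1.2 Statement

Put $\tau_*=\tau_0$ if $\tau_0>\tau_2^i$, and $\tau_*=\psi(\tau_0)$ if $\tau_1^e\le\tau_0<\tau_2^i$. Let $G=-\tau p''/(2p')$, and assume:

> **(E)** $G$ is nondecreasing on $[\tau_*,\infty)$ and has a limit $G_\infty\in(1,2)$.

Define acute angles $\Theta(\tau)$, $\phi$ and $A_*$ by

$$\cos^2\Theta=\frac G2,\qquad \sin\phi=\frac{\tau_0\,c(\tau_*)}{\tau_*u_0},\qquad \tan A_*=\frac{\tau_*}{\tau_0}\tan\Big(\frac\pi4+\frac\phi2\Big).$$

As in [1], $u_0$ is assumed large enough that $\phi$ exists. Put $a_*=\phi-2A_*$ and $b_*=2A_*-\pi/2$.

At the corner the gas turns through a Prandtl–Meyer fan, preceded by a shock if $\tau_*\ne\tau_0$. The fan is given by (3.3) below. It has volume $\tau$ on the ray of angle $\bar\alpha(\tau)$, and reaches vacuum at the angle $\alpha_v=\bar\alpha(\infty)$. Let $\chi_*\le0$ be the flow direction at its head. We use the conditions

$$\Theta(\tau_*)<A_*,\qquad b_*-a_*<\pi, \tag{1.3}$$

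$$\bar\alpha-2\Theta>b_*-\pi\quad\text{on }[\tau_*,\infty]. \tag{1.4}$$

**Theorem.** *The problem has a global, self-similar, piecewise smooth weak solution with admissible shocks in each of the following cases.*

*(i) Conditions (E), (1.3) and (1.4) hold, and $\chi\le\alpha_v$.*

*(ii) Conditions (E) and (1.3) hold, $\alpha_v<\chi<\chi_*$, and $a_*+2\Theta(\tau_*)<\chi<a_*+\pi/2$.*

*(iii) Conditions (E), (1.3) and (1.4) hold for the initial state $(u_0,\tau_1^e)$. The actual volume $\tau_0<\tau_1^e$ is sufficiently close to $\tau_1^e$, and $\chi$ is at most the vacuum angle $\alpha_v$ of the actual corner wave.*

*The flow is pseudo-supersonic. The interaction region meets the vacuum along a Lipschitz graph, on which the density and the pseudo-velocity vanish.*

### 1.3 Earlier work and what is new

The corner problem was studied for polytropic gases by Sheng–You [2] and Lai–Sheng [3], and for convex pressure laws by Barthwal–Raja Sekhar [4]. Lai [5] treated fan–shock–fan waves for a symmetric wedge of gas. The best result I know for the present problem, and the only proof I know, are those of Lai and Sheng [1].

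In their notation, $\chi=\theta_w-\pi$, $a_*=\beta_3(\mathrm P)$, $b_*=\alpha_2(\mathrm P)$, and $\phi$ is the angle of the head of the fan. For two pure fans, $a_*=-\pi/2$ and $b_*=\phi$. Their five global existence theorems correspond to our cases as follows.

| Theorem in [1] | Interacting waves | Case | Hypotheses of [1] used |
|---|---|---|---|
| 4.3 | two fans | (i) | $h_{11},h_{12}$ |
| 4.11 | the same, with reflection at the ramp | (ii) | $h_{11},h_{14}$ |
| 5.4 | two shock–fan waves | (i) | $h_{21},h_{22}$ |
| 5.10 | the same, with reflection at the ramp | (ii) | $h_{21},h_{26}$ |
| 6.1 | two fan–shock–fan waves | (iii) | $h_{31},h_{32}$ |

Condition (E) is their (E1) and (E2), with (E2) taken on the range where they use it. They print (E2) for $\tau>\tau_2^e$, but invoke it for all $\tau\ge\tau_0$ in §4.2 and reuse that argument from $\tau=\psi(\tau_0)$ in §5. For $\tau_0\ge\tau_2^e$, and in case (iii), (E) is the printed condition. The local results and boundary value problems of [1, §§7–11] are not treated here.

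The proof in [1] proceeds region by region. It uses quasilinear local existence theory, several second-order characteristic decompositions, and separately inverted hodograph maps at centered waves and sonic shocks. The new points here are these.

* One semilinear problem, (2.4), replaces all those regions. The derivative bound needed to solve it is a single integration.
* The curved shocks are integral curves of a direction field. One sign, computed at one point, shows that they carry admissible data.
* The hypotheses (E3), $h_{13}$, $h_{23}$–$h_{25}$, $h_{33}$ and $h_{34}$ are dropped. So is the assumption that no vacuum opens between the centered waves.
* We prove that the flow neither overlaps itself nor crosses the ramp, which is not discussed in [1].

Characteristic parameters go back to Lewy [6, 7]. Their use to resolve singularities is familiar from other equations, for example [8]. The equations for the characteristic angles, their invariant regions, and Riccati equations like (4.7) come from Li, Li–Zheng and Li–Yang–Zheng [9–11]. The density-dependent bounds (4.2) and (4.3) are those of [1].

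We use two standard tools. One is the planar degree. The other is Picard iteration [7, Ch. V]: a semilinear system in which each unknown is differentiated in $r$ or in $s$ has a unique smooth local solution for smooth Goursat or noncharacteristic Cauchy data. The solution depends smoothly on parameters. It extends through the domain of determinacy as long as it stays in a compact set where the coefficients are smooth.

## 2. The equations

Use $z=-\int_\tau^\infty\sqrt{-p'}\,d\tau$ as the thermodynamic variable, and put $z_*=z(\tau_*)$. Since $G_\infty>1$, the integral converges and $c\to0$ at the vacuum $z=0$. We have

$$dh=-c\,dz,\qquad dc=(1-G)\,dz,\qquad d\rho=-\rho\,dz/c.$$

Let $X=(\xi,\eta)=x/t$, $w=\nabla\Phi$, $U=w-X$ and $q=|U|$. With $\Phi=t(\varphi+|X|^2/2)$, system (1.1) becomes

$$\varphi=-\tfrac12q^2-h,\qquad \nabla\varphi=U,\qquad \operatorname{div}(\rho U)+2\rho=0. \tag{2.1}$$

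Write $e(\theta)=(\cos\theta,\sin\theta)$. For a state $(X,w,z)$ with $q>c$, define

$$U=q\,e(\sigma),\qquad \sin A=c/q,\qquad \alpha=\sigma+A,\qquad \beta=\sigma-A,$$

$$e_\alpha=e(\alpha),\qquad e_\beta=e(\beta),\qquad m=e(\alpha-\tfrac\pi2),\qquad n=e(\beta+\tfrac\pi2).$$

Then

$$\begin{gathered}U\cdot m=U\cdot n=c,\qquad U\cdot e_\alpha=U\cdot e_\beta=c\cot A,\\ n\cdot e_\alpha=m\cdot e_\beta=\sin2A,\qquad m\cdot n=-\cos2A.\end{gathered} \tag{2.2}$$

Differentiating $U\cdot m=U\cdot n=c$ gives two identities, valid for any family of states:

$$\begin{aligned}c\cot A\,d\alpha&=(1-G)\,dz+(dX-dw)\cdot m,\\ -c\cot A\,d\beta&=(1-G)\,dz+(dX-dw)\cdot n.\end{aligned} \tag{2.3}$$

The system we shall solve, for $(\alpha,\beta,z)$ as functions of $(r,s)$, is

$$\boxed{\ \alpha_r=Fz_r,\qquad \beta_s=-Fz_s,\qquad z_{rs}=F\tan A\;z_rz_s,\ }\qquad F=\frac{\sin2A-G\tan A}{c}. \tag{2.4}$$

It has a mirror symmetry. Reflection in the line of angle $\theta$ exchanges $r$ and $s$, and sends $(\alpha,\beta)$ to $(2\theta-\beta,2\theta-\alpha)$.

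**Lemma 1.** *Take a solution of (2.4) with $0<A<\pi/2$ and $z<0$ on a simply connected set. There are functions $w$, $P$, $Q$ such that, with $X=w-(c/\sin A)e(\sigma)$,*

$$w_r=z_rn,\qquad w_s=z_sm,\qquad X_r=Pe_\alpha,\qquad X_s=Qe_\beta, \tag{2.5}$$

$$c\beta_r=\tan A\,(Gz_r-P\sin2A),\qquad c\alpha_s=\tan A\,(Q\sin2A-Gz_s), \tag{2.6}$$

$$P_s\sin2A=Q\beta_r-P\alpha_s\cos2A,\qquad Q_r\sin2A=Q\beta_r\cos2A-P\alpha_s. \tag{2.7}$$

*Where $PQ\ne0$, the map $X$ is locally invertible and the resulting flow solves (2.1).*

*Proof.* Since $e_\alpha-e_\beta=(n-m)\tan A$, system (2.4) gives $(z_rn)_s=(z_sm)_r$. Hence $w$ exists. The identities (2.3) give $X_r\cdot m=X_s\cdot n=0$, and then (2.6). Taking the inner product of $X_{rs}=X_{sr}$ with $n$ and $m$ gives (2.7).

By (2.5), $U\cdot dw=c\,dz$, so $d\varphi=U\cdot dX$. Also

$$D_Xw=\frac1{\sin2A}\Big(\frac{z_r}{P}\,n\otimes n+\frac{z_s}{Q}\,m\otimes m\Big).$$

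Therefore $\operatorname{div}(\rho U)+2\rho=\rho\,(\operatorname{tr}D_Xw-c^{-2}\,U\cdot D_Xw\,U)=0$. ∎

**Lemma 2 (positivity).** *Let a compact set meet horizontal and vertical lines in segments. Let $u$ and $v$ be bounded on it, with $u$ Lipschitz on horizontal segments and $v$ Lipschitz on vertical ones. Suppose*

$$u_r\ge a_{11}u+a_{12}v,\qquad v_s\ge a_{21}u+a_{22}v,$$

*with bounded coefficients and $a_{12},a_{21}\ge0$. If $u\ge0$ at the left ends and $v\ge0$ at the lower ends, then $u,v\ge0$.*

*Proof.* Let $\omega(t)$ be the supremum of the negative parts of $u$ and $v$ on $\{r+s\le t\}$. Integration along the segments gives $\omega(t)\le C\int^t\omega$. By Gronwall's inequality, $\omega=0$. ∎

Finitely many exceptional lines do not affect this proof.

We also need one property of $F(A)=F(A,z)$. For $0<G<2$ it is concave in $A$, and it vanishes at $A=0$ and $A=\Theta$. So it has the sign of $\Theta-A$, and

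$$H\ge\Theta\quad\Longrightarrow\quad F(A)-F(H)=k\,(H-A)\ \text{ with a locally bounded }k\ge0. \tag{2.8}$$

Let $B(z)$ solve $B'=F(B)$ with $B(z_*)=A_*$. By (E), $\Theta$ is nonincreasing with limit $\Theta_\infty>0$. It is thus a subsolution of this equation, and

$$\Theta<B\le A_*\qquad\text{on }[z_*,0). \tag{2.9}$$

## 3. The initial curve

We construct a piecewise smooth curve of states that bounds the interaction region on its upstream side. It is oriented from the corner wave to the planar wave, and satisfies

$$\dot X=Pe_\alpha-Qe_\beta,\qquad \dot w=\kappa_+n-\kappa_-m,\qquad \dot z=\kappa_+-\kappa_-,\qquad P,Q,\kappa_\pm\ge0. \tag{3.1}$$

A *plus arc* has $Q=\kappa_-=0$, and a *minus arc* has $P=\kappa_+=0$. Along arcs parametrized by $z$, a prime denotes $d/dz$. By (2.3):

* if $w'=n$, then $X'\parallel e_\alpha$ exactly when $\alpha'=F$;
* if $w'=m$, then $X'\parallel e_\beta$ exactly when $\beta'=-F$.

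Until §3.4 we consider cases (i) and (ii). The fronts of the two incoming waves are the line $\xi=u_0(1-\sin\phi)$ and the ray of angle $\phi$ from the corner $O$. They meet at a point $I$.

On both fronts the tangential component of $U$ at $I$ is $u_0(1-\sin\phi)\tan\phi$, and the downstream normal component is $c(\tau_*)$. Hence both downstream states have $A=A_*$. Their angles $(\alpha,\beta)$ are $(\phi,a_*)$ behind the oblique front and $(b_*,-\pi/2)$ behind the planar front. Note that $a_*\le-\pi/2$ and $b_*\ge\phi$.

### 3.1 Characteristics across the fans

The planar fan is

$$w=(z+\text{const},\,0),\qquad \beta=-\pi/2,\qquad X=(w_1-c,\ c\cot A). \tag{3.2}$$

Solve $2A'=F$ with $A(z_*)=A_*$. The sign of $F$ keeps $A$ in $[\Theta_\infty,A_*]$. This gives a plus arc with $\kappa_+=1$ and $P=G/\sin2A$. It runs from $I$ to a vacuum point $X_+$ on the $\xi$-axis.

The Prandtl–Meyer fan is

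$$\begin{gathered}w=R\,e(\bar\alpha)+c\,e(\bar\alpha-\tfrac\pi2),\qquad (R^2)'=2cG,\qquad \bar\alpha'=-G/R,\\ \alpha=\bar\alpha,\qquad X=\varrho\,e(\bar\alpha),\qquad \varrho=R-c\cot A,\end{gathered} \tag{3.3}$$

with $R=u_0\cos\phi$ and $\bar\alpha=\phi$ at $z_*$. It satisfies $w'=m$. At its vertex, where $\varrho=0$, the angles are $\bar A=\arctan(c/R)$ and $\bar\sigma=\bar\alpha-\bar A$, and $\bar\sigma'=-\sin2\bar A/(2c)$.

The condition $\beta'=-F$ reads $2A'=F-G/R$, and $\bar A$ is one solution. Take the solution with $A(z_*)=A_*$. It satisfies $\bar A<A\le A_*$, so $\varrho>0$. Traversed towards $I$, it is a minus arc with $\kappa_-=1$ and $Q=\varrho G/(R\sin2A)$.

We claim that $\inf A>0$ on this arc. The function

$$X\cdot e(\alpha_v+\tfrac\pi2)=\varrho\sin(\bar\alpha-\alpha_v)$$

is positive near $z=0$ and tends to $0$. Its derivative $Q\sin(\beta-\alpha_v)$ is therefore negative at some point where $\bar\alpha<\alpha_v+\Theta_\infty$. At that point $\beta<\alpha_v$. From then on, $\beta\ge\alpha_v-\Theta_\infty$ implies $A<\Theta_\infty$ and hence $\beta'<0$. So $\beta$ stays a fixed distance below $\alpha_v\le\alpha$, which proves the claim.

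In particular $\varrho\to R(0)>0$. Thus $A$ and $P$ on the first arc, and $A$ and $Q$ on the second, have positive lower bounds.

### 3.2 The centered pair

The two states at $I$ have pseudo-flow angles $\sigma_-=\phi-A_*$ and $\sigma_+=A_*-\pi/2$. They coincide if $\tau_*=\tau_0$, and then this step is empty. Otherwise $\sigma_+>\sigma_-$. Since $b_*-a_*=2(\sigma_+-\sigma_-)+\phi+\pi/2$, condition (1.3) gives $\sigma_+-\sigma_-<\pi/4$.

Keep $X=I$ fixed. Follow $w'=n$ from the first state and $w'=m$ from the second. These are the vertex states of two Prandtl–Meyer fans, mirror images of each other. They have the same Mach angle $A(z)$, which tends to $0$ at vacuum. Their flow angles are $\sigma_-+\delta$ and $\sigma_+-\delta$, where

$$\delta(z_*)=0,\qquad \delta'=\frac{\sin2A}{2c},\qquad A'=F-\delta'.$$

The two arcs meet when $2\delta=\sigma_+-\sigma_-$. This happens before vacuum. Indeed, $0<G<2$ gives

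$$\big(\delta+\tfrac12\sin2A\big)'=\frac{\tan A}{c}\,\big(2\cos^4A-G\cos2A\big)\ge0.$$

Since $A$ passes through $\pi/4$, we get $\delta(0)\ge1/2>\pi/8$. So the two states are joined by a plus arc followed by a minus arc, with $P=Q=0$ on both. We call these arcs the *centered pair*.

By (2.8), $(B-A)'=-k(B-A)+\delta'$, so $0\le B-A\le\delta$. Also $\sigma_-+\delta\le\sigma\le\sigma_+-\delta$. Hence

$$\alpha-B\ \text{ and }\ \beta+B\ \text{ lie in }[\sigma_-,\sigma_+]=[a_*+A_*,\ b_*-A_*]\quad\text{on the centered pair.} \tag{3.4}$$

In case (i) the initial curve is now complete.

### 3.3 The ramp: case (ii)

Stop the fan (3.3) where $\bar\sigma=\chi$. Up to that point $\alpha>\chi>a_*+2\Theta$ on its cross characteristic. So $\beta'>0$ whenever $\beta=a_*$, and therefore $\beta\ge a_*$. At the endpoint $J$ we also have $\sigma<\bar\sigma=\chi$. Thus $\chi-\pi/2<a_*\le\beta<\chi$ at $J$.

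Continue from $J$ along the straight line of direction $e_\beta$, keeping $w$ and $z$ constant. This line meets the ramp at a point $W$. It meets the ramp itself, not its backward extension, because $W\cdot n=J\cdot n>0$.

At $W$ the vector $U$ is parallel to the ramp and $U\cdot n=c$. So $\sigma=\chi$ and $A=\chi-\beta<\pi/2$ there. Along the segment, $U\cdot e_\beta$ decreases to a positive value and $\alpha$ increases. Hence $WJ$ is a minus arc with $Q=1$, $\kappa_-=0$ and

$$\chi<\alpha\le2\chi-a_*. \tag{3.5}$$

The triangle $OJW$ carries the constant state. The state at $W$ is fixed by reflection in the ramp. We complete the initial curve by placing its mirror image, with reversed orientation, before $W$. This preserves (3.1).

### 3.4 The curved shocks: case (iii)

Now each incoming wave consists of a fan from $\tau_0$ to $\tau_1^e$, a straight shock from $\tau_1^e$ to $\tau_2^e$, and a second fan. Put $z_0=z(\tau_0)$ and $\epsilon=z(\tau_1^e)-z_0$. Starred constants refer to the limiting problem $\epsilon=0$.

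The first two fans are given by (3.2) and (3.3), starting at $z_0$. These formulas make sense for $z$ in a fixed neighbourhood of $z(\tau_1^e)$, where $G>0$. Solve (2.4) near the origin with

$$z=z_0+r,\ \ \beta=-\pi/2\quad\text{on }s=0,\qquad\quad z=z_0+s,\ \ \alpha=\bar\alpha(z)\quad\text{on }r=0.$$

On the axes the solution consists of the cross characteristics of the two fans, so $P,Q>0$ at the origin. We obtain a smooth flow on a fixed neighbourhood of the point where the fronts meet. It depends smoothly on $\epsilon$.

By the implicit function theorem applied to (1.2), $\psi$ extends smoothly across $\tau_1^e$, with $d\psi/d\tau=0$ there. Consequently $N=c$ and $dN/dz=1$ at $\tau_1^e$. In the local flow consider the direction fields

$$e(\vartheta_\pm),\qquad \vartheta_\pm=\sigma\pm\arcsin(N/q).$$

The component of $U$ normal to either field is $N$. Follow the first field from $(r,s)=(0,\epsilon)$ and the second from $(\epsilon,0)$. These curves continue the two straight shocks.

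In the $(r,s)$-plane their directions are within $O(\epsilon)$ of horizontal and vertical. So they meet at $(\epsilon,\epsilon)+O(\epsilon^2)$, and together with the axes they bound a quadrilateral. We keep the local flow there. Along both curves $\tau$ increases from $\tau_1^e$, so both are admissible post-sonic shocks.

We check (3.1) for the downstream states, marked by hats. On the first shock use arclength, and write $\vartheta=\vartheta_+$ and $\nu=e(\vartheta-\pi/2)$. Then

$$\hat w=w+(\hat c-N)\nu,\qquad \hat\alpha=\vartheta,$$

so the downstream curve has $P=1$ and $Q=0$. Differentiating $\hat\varphi=\varphi$ along the shock gives $\hat U\cdot\dot{\hat w}=\hat c\,\dot{\hat z}$. Therefore the decomposition $\dot{\hat w}=\kappa_+\hat n-\kappa_-\hat m$ satisfies $\dot{\hat z}=\kappa_+-\kappa_-$.

The shock has length $O(\epsilon)$, so it suffices to show $\kappa_\pm>0$ at its initial point when $\epsilon=0$. At that point $\vartheta=\alpha$, $\dot w=\dot z\,n$, $\dot z>0$ and $\dot{\hat z}=0$. Differentiating $U\cdot\nu=N$ gives

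$$c\cot A\;\dot\vartheta=(1+\cos2A)\,\dot z>0.$$

Since $\hat c>c$,

$$\kappa_-\sin2\hat A=\kappa_+\sin2\hat A=\dot{\hat w}\cdot e_\alpha=\dot z\sin2A+(\hat c-c)\,\dot\vartheta>0.$$

By mirror symmetry the second shock, traversed backwards, has $P=0$, $Q=1$ and $\kappa_\pm>0$.

Where the shocks meet, the two downstream states have the same $z$ and the same $q$. As $\epsilon\to0$ they tend to the two states at $I$ of the limiting problem. So for small $\epsilon$ they are joined by a centered pair. At the other ends of the shocks, attach the characteristics across the second fans, as in §3.1.

This completes the initial curve. As $\epsilon\to0$, the shock arcs shrink to the endpoints of the limiting centered pair. The centered pair and the function $\bar\alpha$ converge uniformly to those of the limiting problem.

## 4. Solving the semilinear problem

Lay the initial curve on a polygonal line $\Lambda$ in the $(r,s)$-plane, with

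$$(\dot r,\dot s)=(1,0)\text{ on plus arcs},\qquad (0,-1)\text{ on minus arcs},\qquad (1,-1)\text{ on shocks}.$$

The first side is vertical and the last is horizontal. We have $z\to0$ at the two ends and nowhere else. Prescribe:

* $z$ on all of $\Lambda$;
* $\beta$ and $z_r=\kappa_+$ on the nonvertical sides;
* $\alpha$ and $z_s=\kappa_-$ on the nonhorizontal sides.

We solve (2.4) above and to the right of $\Lambda$. The horizontal and vertical lines through the ends of the arcs cut this region into finitely many rectangles and triangles, called *cells*. Each cell in turn carries a Goursat or Cauchy problem. Solutions are continuous, and smooth in each closed cell. Derivatives on cell boundaries are understood one-sidedly.

By (2.3) and (3.1), the unprescribed angles and the functions $w$, $X$ of Lemma 1 agree with the initial curve on $\Lambda$, once the additive constant in $w$ is fixed. The same holds for $P$ on nonvertical sides and $Q$ on nonhorizontal sides.

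In case (ii), put $W$ at the origin. By uniqueness the solution is symmetric about the diagonal $r=s$. On the diagonal, $\sigma=\chi$ and $P=Q$, and both $X$ and $w$ lie on the line of the ramp. The physical half is $s\le r$.

Steps 1–3 are a priori estimates. They concern a solution with $0<A<\pi/2$ and $z<0$, on a compact set that contains the backward horizontal and vertical segments from each of its points to $\Lambda$.

### Step 1: signs

The third equation of (2.4) preserves the sign of $z_r$ on vertical lines and of $z_s$ on horizontal lines. So $z_r,z_s\ge0$. By (2.6) and (2.7),

$$P_s=\frac{Gz_r}{2c\cos^2A}\,Q+k_1P,\qquad Q_r=\frac{Gz_s}{2c\cos^2A}\,P+k_2Q, \tag{4.1}$$

with bounded $k_1,k_2$. Lemma 2 gives $P,Q\ge0$.

In fact $P,Q>0$ except on the shock sides and centered sides of $\Lambda$. By (4.1), $P$ stays positive up a vertical line once it is positive, and it becomes positive as soon as $z_rQ>0$. The symmetric statement holds for $Q$.

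If $P=0$ at the foot of a vertical line, the foot is on a shock side or a centered side, so $z_r>0$ on the line. On a shock side, $Q=1$ at such a foot. This and its mirror image settle the lines issuing from shock sides. Just above a centered side we have $Q>0$, because the horizontal lines there come from the preceding cross characteristic or shock. So $P$ becomes positive there too. The argument for $Q$ is symmetric.

### Step 2: angles

Choose functions $H(z)\ge\Theta(z)$ and $l(z)$. Put $u=\alpha-H-l$ and $v=\beta+H-l$. By (2.4) and (2.8),

$$u_r=z_r\big[\tfrac k2(v-u)+F(H)-H'-l'\big],\qquad v_s=z_s\big[\tfrac k2(u-v)-F(H)+H'-l'\big].$$

By Lemma 2, the inequalities $u,v\ge0$ propagate if $l'\le-|H'-F(H)|$. Likewise $u,v\le0$ propagate if $l'\ge|H'-F(H)|$. Take $(H,l)=(\Theta,a+\Theta)$, $(\Theta,b-\Theta)$ and $(B,\sigma_0)$, with constants $a,b,\sigma_0$. Each of the following pairs then propagates from the prescribed data:

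$$\alpha\ge a+2\Theta,\qquad \beta\ge a; \tag{4.2}$$

$$\alpha\le b,\qquad \beta\le b-2\Theta; \tag{4.3}$$

$$\alpha-B\ge\sigma_0,\qquad \beta+B\ge\sigma_0. \tag{4.4}$$

*Case (i).* Take

$$a=\min\{a_*,\ \min(\bar\alpha-2\Theta)\},\qquad b=b_*,\qquad \sigma_0=\min\{\alpha_v-A_*,\ -\pi/2\}.$$

The data are $\alpha=\bar\alpha\in[\alpha_v,\phi]$ on one cross characteristic, $\beta=-\pi/2=b_*-2A_*$ on the other, and (3.4) on the centered pair. By (2.9) they satisfy all three pairs. Conditions (1.3) and (1.4) give $b-a<\pi$.

*Case (ii).* Work on the physical half, with $a=\sigma_0=a_*$ and $b=\max\{b_*,2\chi-a_*\}$. Again $b-a<\pi$. We have $\alpha>\chi>a+2\Theta$ on the truncated cross characteristic, on $WJ$ and on the diagonal. The other data are as in case (i), so (4.2) holds. It follows that $\alpha=2\chi-\beta\le b$ on the diagonal. With (3.5), this gives (4.3).

*Case (iii).* Take the constants of the limiting problem. Decrease $a$ and $\sigma_0$, and increase $b$, by a small fixed amount. The data now reach slightly below $z_*$. There we continue $B$ by its equation, and the first two functions $l$ with slopes $-|\Theta'|$ and $|\Theta'|$. By the convergence noted in §3.4, the data satisfy the required inequalities for $u$ and $v$ when $\epsilon$ is small.

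Put $\theta_0=\max\{\chi,\alpha_v\}$. In every case we have proved, on the physical part,

$$a\le\beta<\alpha\le b,\qquad b-a<\pi,\qquad \sigma\ge\sigma_0>\theta_0-\pi/2. \tag{4.5}$$

### Step 3: speeds

By (2.5), $q_r=z_r\sin A-P\cos A\le z_r$ and $|w_r|=z_r$. So $q$ and $|w|$ are bounded by a constant $C$ that depends only on the initial curve. Hence

$$\arcsin(c/C)\le A\le(b-a)/2<\pi/2. \tag{4.6}$$

### Step 4: existence

Fix a small $\varepsilon>0$, and cut off the two ends of $\Lambda$ where $z=-\varepsilon$. The pairs $(A,z)$ that satisfy (4.6) and $\min_\Lambda z\le z\le-\varepsilon$ form a compact set $\mathcal K$. Replace $F$ by a smooth function $\tilde F$ that equals $F$ near $\mathcal K$ and has compact support in $(0,\pi/2)\times(-\infty,0)$.

The modified system still has $z_r,z_s\ge0$. Integrate its third equation along a vertical line. The factor by which $z_r$ grows is at most

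$$\exp\int\sup_A|\tilde F\tan A|\,dz<\infty.$$

The same holds for $z_s$ on horizontal lines. So all the unknowns are bounded, and the solution exists on the whole domain of determinacy.

Let $D_\varepsilon=\{z\le-\varepsilon\}$. This compact set contains the backward segments from each of its points. By (4.6) and a continuity argument in $r+s$, the pair $(A,z)$ stays in $\mathcal K$ on $D_\varepsilon$. So the solution solves (2.4) there. By uniqueness these solutions agree, and define a solution on $D=\bigcup_\varepsilon D_\varepsilon$.

### Step 5: the pseudo-velocity vanishes at vacuum

Choose $z_1<0$ so close to $0$ that $G\ge1$ for $z\ge z_1$, and that $\{z\ge z_1\}$ meets only the two end sides of $\Lambda$. On this set $P,Q>0$. Put

$$f=\frac{z_r}{P\sin^22A},\qquad g=\frac{z_s}{Q\sin^22A}.$$

Then $f_s=f\,[F\tan A\,z_s-P_s/P-2\cot2A\,(\alpha_s-\beta_s)]$. Substituting (2.4), (2.6) and (2.7) gives

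$$cf_s=f\Big\{2Q\sin^2A\,(\tan A-Gf)+z_s\big[cF(\tan A-2\cot2A)+G\tan A\cot2A\big]\Big\}.$$

With $\lambda=\cos^2A$, the square bracket equals $(G-2K)/(2\lambda)$, where

$$K=(2-G)(6\lambda^2-8\lambda+3)+6(G-1)(1-\lambda)^2\ \ge\ K_0:=\frac{2-G_\infty}{3}>0.$$

Thus

$$cf_s=2Qf\sin^2A\,\big[\tan A+G(g-f)-2Kg\big], \tag{4.7}$$

and $g_r$ satisfies the mirror equation.

By §3.1, $f$ is bounded on the last side of $\Lambda$ and $g$ on the first. Both are bounded on the compact set $\{z=z_1\}$. Choose $M$ above these bounds, with $K_0M\ge\sup\tan A$. For $u=M-g$ and $v=M-f$, equation (4.7) gives

$$cv_s\ge2Qf\sin^2A\,\big[(G-K_0)u-Gv\big],$$

and the mirror inequality holds for $u_r$. Lemma 2 on $D_\varepsilon\cap\{z\ge z_1\}$ gives $f,g\le M$.

Finally, by (2.4) and (2.6),

$$cA_r\ge P\sin^2A-Gz_r\tan A=P\sin^2A\,(1-2Gf\sin2A).$$

This is positive when $A<1/(8M)$. Horizontal lines enter $\{z\ge z_1\}$ through $\{z=z_1\}$ or through the first side of $\Lambda$, and $A$ has a positive lower bound on both. So $\inf_DA>0$, and

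$$|w-X|=c/\sin A\to0\quad\text{uniformly as }z\to0. \tag{4.8}$$

## 5. Return to the physical plane

In case (ii), we now keep only the physical half of $D$. Its diagonal edge is mapped outwards along the ramp from $W$, since $X_r+X_s=2P\cos A\;e(\chi)$ there.

### The vacuum boundary

We have $z_r+z_s>0$ on $D$. Indeed, $z_r>0$ everywhere on the physical part, since $\kappa_+>0$ on its nonvertical sides. So for small $\varepsilon$, the level set $\ell_\varepsilon=\{z=-\varepsilon\}$ is a piecewise smooth arc. It runs from the first side of $\Lambda$, or from the diagonal in case (ii), to the last side. Along it $z_r\,dr=-z_s\,ds\ge0$, and

$$dw=(n-m)\,z_r\,dr=2\cos A\;e(\sigma+\tfrac\pi2)\,z_r\,dr.$$

Put $\mu=\max\{\theta_0,(a+b)/2\}$. Since $a\le-\pi/2$, $b>0$ and $b-a<\pi$, we have $-\pi/2<\mu<0$. By (4.5), $\sup|\sigma-\mu|<\pi/2$.

Let $y$ be the coordinate in the direction $e(\mu+\pi/2)$. The curves $w(\ell_\varepsilon)$ are then bounded, uniformly Lipschitz graphs over $y$. Along a sequence $\varepsilon\to0$ they converge to a Lipschitz graph $\Gamma$. It joins a point $X_-$ on the ray $\arg X=\theta_0$ to $X_+$. By (4.8), the curves $X(\ell_\varepsilon)$ also converge uniformly to $\Gamma$.

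Attach to $\Gamma$ the upward vertical ray from $X_+$, and the ray from $X_-$ in the direction $e(\theta_0)$. Along the first ray $y$ increases, and along the second it does not increase. The resulting curve is therefore simple. Let $V$ be the domain on the side containing the far end of the positive $\xi$-axis. Let $S=\{\theta_0<\arg X<\pi\}$.

### Invertibility

The *upstream pieces* are:

* the oncoming constant state;
* the fans, cut off at their cross characteristics;
* the triangle $OJW$ in case (ii);
* the quadrilateral in case (iii).

Truncate unbounded sets by a large circle, so that each piece is a Jordan domain. Glue the pieces to each other and to $D$ along their common boundary arcs, collapsing the centered pair to a point. This gives a surface $\mathcal M$ with a continuous map $X$ to the plane. Define $\mathcal M_\varepsilon$ in the same way from $D_\varepsilon$.

The upstream pieces lie to the left of the initial curve. The set $D$ lies to the left of $\Lambda$, and there $\det(X_r,X_s)=-PQ\sin2A<0$. So $\mathcal M$ can be oriented in such a way that $X$ preserves orientation on every piece and every cell.

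Consequently, for almost every $Y$, the number of preimages of $Y$ in $\mathcal M_\varepsilon$ is the winding number of $X(\partial\mathcal M_\varepsilon)$ about $Y$. These contours converge to the contour made of the horizontal wall, the segment $OX_-$, the graph $\Gamma$, the vertical ray and an arc of the large circle. As a cycle, this is $\partial S-\partial V$. Hence

$$\#X^{-1}(Y)=\mathbf 1_S(Y)-\mathbf 1_V(Y)\qquad\text{for almost every }Y. \tag{5.1}$$

The left side is nonnegative, so $V\subset S$.

We now remove the word "almost". Suppose an interior point $\zeta$ of $\mathcal M$ is isolated in its fibre, and take a small disc around it. The winding number of the image of its boundary is constant near $X(\zeta)$. It counts preimages, so it is positive. Thus the image of the disc contains a neighbourhood of $X(\zeta)$. No other point can then have the image $X(\zeta)$, since otherwise an open set would be covered twice, contrary to (5.1).

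Every interior point of $D$ is isolated in its fibre. Indeed, a small increment of $X$ has the form $\int Pe_\alpha\,dr+\int Qe_\beta\,ds$, with $P,Q>0$ and with $e_\alpha,e_\beta$ close to two independent directions. So these points are alone in their fibres.

All other interior points of $\mathcal M$ lie in the finitely many closed upstream pieces, and $X$ is injective on each of these. They are therefore isolated in their fibres too. Hence $X$ is injective and open on the interior of $\mathcal M$.

By (5.1), the image lies in $S\setminus\overline V$. Every point of that set is covered, because its winding number is $1$ for small $\varepsilon$ in our sequence. So **$X$ is a homeomorphism from the interior of $\mathcal M$ onto $S\setminus\overline V$.** In particular, the gas does not cross the ramp.

### The weak solution

Transfer $w$ and $z$ to $S\setminus\overline V$, and put vacuum in the rest of the sector. The functions $\rho$ and $w$ are bounded. By Lemma 1 they are smooth and satisfy (2.1) away from finitely many arcs.

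Apart from $O$ and the vertex of the centered pair, they are continuous across all these arcs except the shocks. The shocks are post-sonic, so they satisfy the Rankine–Hugoniot and entropy conditions. Hence $\varphi$ and the normal component of $\rho U$ are continuous across every arc.

The boundary conditions hold as follows.

* On the walls, $U$ is tangential.
* On the straight vacuum edges of the fans, $\rho=0$ and the normal component of $U$ is $c=0$.
* At $\Gamma$, the preimages leave every $D_\varepsilon$. So $\rho\to0$, and $U\to0$ by (4.8).

The divergence theorem now gives $\operatorname{div}(\rho U)+2\rho=0$ weakly, with the slip condition. The two exceptional points contribute nothing, because $\rho U$ is locally bounded.

Therefore $\Phi=t\big(\varphi(x/t)+|x/t|^2/2\big)$ is a locally Lipschitz weak solution of (1.1). As $t\to0$, it attains the initial data, and $\rho(x/t)$ converges boundedly almost everywhere to the initial density. The Theorem is proved. ∎
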